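\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Confocal Cones in the Double Obstacle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the double obstacle problem in $\R^n$ at a point where two smooth obstacles touch non-degenerately, a situation understood so far only for $n=2$. We construct homogeneous solutions whose coincidence sets are opposite nappes of two confocal elliptic cones. If one of them occurs as a blowup, then the blowup is unique and the free boundaries are $C^1$ graphs over the two cones. We prove that these are the only blowups in which both obstacles are active, for an open set of second order data in every dimension. For arbitrary data the same holds under a geometric condition, such as convexity of one coincidence set.
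\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background}

Where the two obstacles are apart, the double obstacle problem is locally a one-obstacle problem, and Caffarelli's theory \cite{Caf77,Caf98} applies. New behavior occurs only where they touch. After the lower obstacle is subtracted, the problem reads
\begin{equation}\label{main}
\Delta u=f\chi_{\{0<u<\psi\}}+\Delta\psi\,\chi_{\{0<u=\psi\}},\qquad 0\le u\le\psi\quad\text{in }B_1\subset\R^n .
\end{equation}
Lee, Park and Shahgholian \cite{LPS} treated the case in which $\psi$ vanishes on a thick set. Under a thickness assumption, and without the sign condition on $u$, they showed that blowups are half-space solutions and that both free boundaries are $C^1$. See also \cite{LP}, and \cite{SY} for the related three-membrane problem.

For smooth obstacles the model case is instead a quadratic minimum of $\psi$, and the picture is different. For $n=2$ and polynomial obstacles, Aleksanyan \cite{Ale} classified the blowups and proved their uniqueness. She found \emph{double-cone solutions}, whose coincidence sets are two sectors, and showed that at such points the free boundary consists of four $C^{1,\gamma}$ curves. She gave an example in $\R^3$ and left the analysis in higher dimensions open. We know of no further result for $n\ge3$.

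The earlier methods do not extend. Homogeneous solutions are piecewise polynomial only in the plane. The Alt--Caffarelli--Friedman formula used in \cite{LPS} is not available, because no directional derivative of $u$ vanishes on both coincidence sets.

\subsection{Notation}
$$\begin{array}{ll}
S,\ S_e^\pm,\ \Sigma_e & \text{the unit sphere, } S\cap\{\pm x\cdot e>0\},\ S\cap e^\perp\\
S^\pm,\ \Sigma,\ x' & S^\pm_{e_n},\ \Sigma_{e_n},\ (x_1,\dots,x_{n-1})\\
R_e,\ R_i & \text{the reflections in } e^\perp \text{ and in } \{x_i=0\}\\
\|w\| & \text{the norm of } L^2(S)\\
L & \Delta_S+2n\\
F(w) & \int_S(|\nabla_Sw|^2-2nw^2)\\
F^\pm_e(w),\ F^+(w) & \text{the same integral over } S_e^\pm \text{ and over } S^+\\
\cF(w) & \frac12F(w)+\alpha\int_Sw
\end{array}$$
A function on $S$ is identified with its homogeneous extension of degree two, so that $\Delta w=Lw$ on $S$.

\subsection{Preliminaries}

Throughout, $n\ge2$, $0<\gamma<1$, $f\in C^{0,\gamma}(B_1)$, $\psi\in C^{2,\gamma}(B_1)$, solutions lie in $W^{2,p}_{loc}$ for all $p<\infty$, and
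\begin{equation}\label{hyp}
\psi(0)=0,\quad Q:=D^2\psi(0)>0,\quad \alpha:=f(0)>0,\quad \beta:=\tr Q-\alpha>0 .
\end{equation}
For a harmonic membrane between obstacles $\psi^1\le\psi^2$, one has $\alpha=-\Delta\psi^1(0)$ and $\beta=\Delta\psi^2(0)$. We call $(Q,\alpha)$ the \emph{data} and put $q(x)=\frac12x\cdot Qx$. A \emph{principal hyperplane} is the orthogonal complement of an eigenvector of $Q$.

The rescalings $u_r(x)=u(rx)/r^2$ are bounded in $W^{2,p}_{loc}$. Their limits along sequences $r\to0$ are the \emph{blowups} of $u$. By Lemma \ref{weiss}, they are solutions of the following kind.

\begin{definition}
A \emph{homogeneous solution} is a function $u$, homogeneous of degree two, with $0\le u\le q$ and
$$\Delta u=\alpha-\alpha\chi_{\Lambda_1}+\beta\chi_{\Lambda_2}\quad\text{in }\R^n,\qquad \Lambda_1=\{u=0\},\quad\Lambda_2=\{u=q\}.$$
We write $v=q-u$ and $\Omega=\{0<u<q\}$. The solution is \emph{two-sided} if both $\Lambda_1$ and $\Lambda_2$ have positive measure.
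\end{definition}

If $u$ is not two-sided, then $u$ or $v$ is zero, a half-space solution or a quadratic form; see (C1) below. The function $v(-x)$ is a homogeneous solution with $\alpha$ and $\beta$ interchanged. We call this operation \emph{exchanging the obstacles}.

For $t\in[0,\infty)^{n-1}\setminus\{0\}$ and $0<\lambda,s<1/\max_it_i$, set
$$h_\lambda(x)=\sum_{i<n}\frac{t_ix_i^2}{1-\lambda t_i}-\frac{x_n^2}{\lambda},\qquad \omega(\lambda)=\Big(\lambda\prod_{i<n}(1-\lambda t_i)\Big)^{1/2},$$
\begin{equation}\label{defU}
U_{t,s}(x)=\frac14\int_0^s\frac{h_\lambda(x)^+}{\omega(\lambda)}\,d\lambda,\qquad g_i(t,s)=\frac12\int_0^s\frac{t_i}{1-\lambda t_i}\,\frac{d\lambda}{\omega(\lambda)} .
\end{equation}
If all $t_i>0$, the sets $\{h_\lambda=0\}$ form a confocal family of elliptic cones.

\begin{definition}
A function $u$ is a \emph{confocal solution} with axis $e_n$ if, in orthonormal coordinates with $Q=\mathrm{diag}(q_1,\dots,q_n)$, there are $t_i>0$ and $s_1,s_2$ such that
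\begin{equation}\label{rel}
\alpha=\frac1{\omega(s_1)},\qquad\beta=\frac1{\omega(s_2)},\qquad q_i=g_i(t,s_1)+g_i(t,s_2)\quad(i<n),
\end{equation}
$$u=U_{t,s_1}\ \text{ in }\{x_n\ge0\},\qquad u=q-U_{t,s_2}\ \text{ in }\{x_n\le0\}.$$
Its coincidence sets are $\{h_{s_1}\le0,\ x_n\ge0\}$ and $\{h_{s_2}\le0,\ x_n\le0\}$.
\end{definition}

\subsection{Main Results}

\begin{theorem}[Existence]\label{thm ex}
Confocal solutions are two-sided homogeneous solutions. If $Qe_n=q_ne_n$, and $q_n<\min(\alpha,\beta)$ or $q_n>\max(\alpha,\beta)$, then there is a confocal solution with axis $e_n$.
\end{theorem}

\begin{theorem}[Classification of blowups]\label{thm cla}
A two-sided homogeneous solution is confocal in each of the following cases:
\begin{enumerate}[(i)]
\item $Q$ has at most two distinct eigenvalues;
\item at most one of the distinct eigenvalues of $Q$ is smaller than $\min(\alpha,\beta)$;
\item one of $\Lambda_1,\Lambda_2$ lies on one side of a principal hyperplane, or is convex and contains no line;
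\item $n=3$, and $\Omega\cap S$ is an annulus bounded by two disjoint curves of regular free boundary points.
\end{enumerate}
Moreover, the set $\cG$ of data for which every two-sided homogeneous solution is confocal is open.
\end{theorem}

\begin{theorem}[Regularity of free boundaries]\label{thm reg}
Let $u$ solve \eqref{main} under \eqref{hyp}, and suppose that one blowup $u_0$ is confocal. Then $u_0$ is the only blowup, and $\|u_r-u_0\|\le C|\log r|^{-\kappa}$ for small $r$ and some $C,\kappa>0$. In a punctured neighborhood of $0$, the free boundaries $\partial\{u>0\}$ and $\partial\{u<\psi\}$ are disjoint. They are normal graphs over the cones $\partial\Lambda_1(u_0)$ and $\partial\Lambda_2(u_0)$ of $C^1$ functions $\eta_1,\eta_2$ with
$$|\eta_j(x)|/|x|+|\nabla\eta_j(x)|\to0\quad\text{as }x\to0 .$$
\end{theorem}

The two theorems combine into an alternative that needs no thickness or other assumption on $u$.

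\begin{cor}
Let the data lie in the open set $\cG$, which contains all data satisfying (i) or (ii). Then either every blowup of $u$ is a quadratic form or a half-space solution for one of the obstacles, or the conclusions of Theorem \ref{thm reg} hold.
\end{cor}

Case (i) includes all data when $n=2$, and all axially symmetric $Q$ in any dimension. Case (iv) determines all smooth double-cone solutions in $\R^3$. Theorem \ref{thm reg} holds for all data and all $n$.

We expect that $\cG$ contains all data, but we have not proved this. A counterexample would have to be asymmetric in three principal directions with distinct eigenvalues (Propositions \ref{one} and \ref{two}). We also do not discuss the uniqueness of blowups that are not two-sided.

Formula \eqref{defU} is a conical version of the classical formula for the potential of an ellipsoid; see \cite{KL}. Comparison with a matched explicit solution is the strategy of \cite{DF,EFW} for one obstacle. Here the problem on $S$ is not convex, and we match integrals and compare energies in two hemispheres. The reflection argument of Section \ref{sec mon} is related to symmetry proofs by Morse index \cite{PW}. Section \ref{sec reg} follows the scheme of Simon \cite{Sim}; see \cite{CSV} for variational inequalities. In our case the finite-dimensional reduction is explicit.

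\section{Standard Results}

\subsection{The one-obstacle problem}

We use the following facts about solutions $w\ge0$ of $\Delta w=f\chi_{\{w>0\}}$ with $f\ge c>0$; see \cite{Caf77,Caf98,Bla,PSU}.

\begin{enumerate}[(C1)]
\item If $f$ is constant and $w$ is homogeneous of degree two in $\R^n$, then $w$ is zero, a half-space solution $\frac f2((x\cdot\nu)^+)^2$, or a quadratic form.
\item If $f$ is constant, then $w\in C^{1,1}_{loc}$, and $\liminf\partial_{yy}w\ge0$ for every $y$ as one approaches the free boundary from $\{w>0\}$. Near a regular point the free boundary is analytic, and $w$ is analytic up to it \cite{KN}.
\item Let solutions $w_k$, with $f_k\ge c$ bounded in $C^{0,\gamma}$, converge uniformly to a solution $w$ whose free boundary points are all regular. Then, locally, the free boundaries of $w_k$ are $C^1$ hypersurfaces for large $k$, and converge in $C^1$ to that of $w$.
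\end{enumerate}
For a homogeneous solution $\Lambda_1\cap\Lambda_2=\{0\}$. So near each point of $S$ either $u$ or $v$ solves a one-obstacle problem, and $u\in C^{1,1}(\R^n)$.

\subsection{Homogeneity of blowups}

We write Weiss' monotonicity formula \cite{Wei,Ale} in logarithmic variables. For a solution of \eqref{main}, $\theta\in S$ and large $\tau$, put
$$\phi(\tau,\theta)=e^{2\tau}\,(qu/\psi)(e^{-\tau}\theta).$$
The factor $m=q/\psi$ satisfies $|m-1|+|x||\nabla m|+|x|^2|D^2m|\le C|x|^\gamma$. Also $|u|+|x||\nabla u|\le C|x|^2$. Hence $\phi$ is bounded in $C^1$, $0\le\phi\le q$, and
\begin{equation}\label{cyl}
\phi_{\tau\tau}-(n+2)\phi_\tau+L\phi=\alpha-\alpha\chi_{\{\phi=0\}}+\beta\chi_{\{\phi=q\}}+\mathcal R,\qquad|\mathcal R|\le Ce^{-\gamma\tau}.
\end{equation}

\begin{lem}\label{weiss}
For a suitable $C_0$, the function
$$E(\tau)=\cF(\phi(\tau))-\tfrac12\|\phi_\tau\|^2+C_0e^{-\gamma\tau}$$
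satisfies $-E'\ge\|\phi_\tau\|^2+e^{-\gamma\tau}$. Every blowup $u_0$ is a homogeneous solution, and $E(\tau)\to\cF(u_0)$.
\end{lem}

\begin{proof}
Multiply \eqref{cyl} by $\phi_\tau$, which vanishes a.e.\ on both coincidence sets. This gives
$$\frac d{d\tau}\Big(\cF(\phi)-\frac12\|\phi_\tau\|^2\Big)=-(n+2)\|\phi_\tau\|^2-\int_S\mathcal R\phi_\tau,$$
and the inequality follows. Since $E$ is bounded, $\int^\infty\|\phi_\tau\|^2d\tau<\infty$, so $u_0$ is homogeneous. The convergence to $u_0$ is in $C^1_{loc}$. It gives the limit of $E$, and $\Delta u_0=\alpha$ in $\{0<u_0<q\}$. On the coincidence sets the equation holds a.e.\ because $u_0\in W^{2,p}_{loc}$.
\end{proof}

\subsection{A spectral inequality}

\begin{lem}\label{spec}
\begin{enumerate}[(a)]
\item If $w\in H^1(S)$ is orthogonal to $1,x_1,\dots,x_n$, then $F(w)\ge c\|w-P\|^2$ for some harmonic quadratic form $P$.
\item If $w\in H^1(S^+)$, $\int_{S^+}w=0$ and $\int_\Sigma w\,x'=0$, then $F^+(w)\ge c\int_{S^+}(w-P)^2$ for some harmonic quadratic form $P$.
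\end{enumerate}
Here $c=c(n)>0$.
\end{lem}

\begin{proof}
Part (a) follows by expansion in spherical harmonics. For (b), write $w=w_1+w_2$, where on each parallel $\{x_n=\mathrm{const}\}$ the function $w_1$ is the $L^2$ projection of $w$ onto the linear functions of $x'$. The two parts are orthogonal for $F^+$, and $w_1=0$ on $\Sigma$. Extend $w_1$ oddly and $w_2$ evenly across $\Sigma$. Their sum is orthogonal to $1,x_1,\dots,x_n$ and has energy $2F^+(w)$. Now apply (a).
\end{proof}

\section{Properties of the Confocal Solutions}

In this section we prove Theorem \ref{thm ex}. Put $\rho_t(x')=(\sum_{i<n}t_ix_i^2)^{1/2}$.

\begin{lem}\label{U}
The function $U=U_{t,s}$ is homogeneous of degree two, even in each variable, and of class $C^1$ on $\{x_n\ge0\}$. Moreover:
\begin{enumerate}[(a)]
\item $\{U=0\}=\{h_s\le0\}$, and $\Delta U=\omega(s)^{-1}\chi_{\{U>0\}}$ in $\{x_n>0\}$;
\item $U=\frac12\sum_{i<n}g_i(t,s)x_i^2$ and $\partial_nU=-\rho_t$ on $\{x_n=0^+\}$;
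\item $\int_{S^+}U_{t,s}$ increases continuously from $0$ to $\infty$ as $s$ runs through $(0,1/\max t_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x_n>0$, the function $\lambda\mapsto h_\lambda(x)$ is increasing, and negative for small $\lambda$. If $h_s(x)>0$, it has a unique zero $\ell=\ell(x)\in(0,s)$, and
$$\nabla U=\frac14\int_\ell^s\nabla h_\lambda\,\frac{d\lambda}{\omega(\lambda)} .$$
This tends to $0$ at the cone $\{h_s=0\}$. Differentiation gives
$$\frac{\Delta h_\lambda}{\omega}=4\Big(\frac1\omega\Big)',\qquad|\nabla h_\lambda|^2=4\,\partial_\lambda h_\lambda .$$
Hence $\nabla\ell\cdot\nabla h_\ell=-4$, and
$$\Delta U=\Big(\frac1{\omega(s)}-\frac1{\omega(\ell)}\Big)+\frac1{\omega(\ell)}=\frac1{\omega(s)} .$$

As $x_n\to0^+$ with $\rho_t(x')>0$, we have $\ell\to0$ and $x_n^2/\ell\to\rho_t^2$. Therefore
$$\partial_nU=-\frac{x_n}2\int_\ell^s\frac{d\lambda}{\lambda\,\omega(\lambda)}\to-\rho_t .$$
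Since $U$ depends only on $x_n$ and the $x_i$ with $t_i>0$, homogeneity gives continuity of $\nabla U$ also where $\rho_t=x_n=0$. The value of $U$ on $\{x_n=0\}$ is read off from \eqref{defU}. Finally, if $t_1=\max t_i$ and $x_1\neq0$, the integrand in \eqref{defU} is at least $c(1-\lambda t_1)^{-3/2}$ for $\lambda$ near $1/t_1$. This proves (c).
\end{proof}

Let $p(\lambda)=\prod_{i<n}(1-\lambda t_i)^{-1/2}$, so that $1/\omega=p/\sqrt\lambda$.

\begin{lem}\label{diffeo}
For $s_1,s_2>0$, the map $t\mapsto g(t,s_1)+g(t,s_2)$ is a diffeomorphism from $\{0<t_i<1/\max(s_1,s_2)\}$ onto $(0,\infty)^{n-1}$.
\end{lem}

\begin{proof}
In the variables $\log t_i$, the map is the gradient of
$$\Phi=\sum_{j=1,2}\int_0^{s_j}(p(\lambda)-1)\lambda^{-3/2}d\lambda\ge0 .$$
In these variables $\log p$ has positive definite Hessian, and so has $\Phi$. For given $q_i>0$, the function $\Phi-\sum q_i\log t_i$ tends to $+\infty$ if some $t_i\to0$. Its derivative in $t_i$ tends to $+\infty$ as $t_i\max(s_1,s_2)\to1$. So it has exactly one critical point.
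\end{proof}

\begin{proof}[Proof of Theorem \ref{thm ex}]
By \eqref{rel} and Lemma \ref{U}, the two pieces of a confocal solution join in a $C^1$ way. Also
\begin{equation}\label{strict}
0\le U_{t,s_j}(x)\le U_{t,s_j}(x',0),\qquad U_{t,s_j}(x)<q(x)\quad\text{for }x\ne0 .
\end{equation}
Since $\Delta q=\alpha+\beta$, the first assertion follows.

For existence, let $t=t(s_1,s_2)$ solve the last equation in \eqref{rel}. By Lemma \ref{diffeo} it depends smoothly on $(s_1,s_2)$. Put
$$a_j=\frac1{\omega(s_j)}\ge s_j^{-1/2},\qquad G_j=\sum_{i<n}g_i(t,s_j)=\int_0^{s_j}\lambda^{-1/2}p'\,d\lambda .$$
Then $G_1+G_2=G:=\alpha+\beta-q_n$, and we must solve $(a_1,a_2)=(\alpha,\beta)$. We have
$$a_j-G_j=s_j^{-1/2}-\int_0^{s_j}(\lambda^{-1/2}-s_j^{-1/2})\,p'\,d\lambda .$$
As $t_i<1/s_j$, we have $p'\le C_\epsilon/s_j$ on $[0,(1-\epsilon)s_j]$. So the last integral is at most $C_\epsilon s_j^{-1/2}+\epsilon G$. Hence $a_j-G_j\to0$ uniformly as $s_j\to\infty$. The same bound on $p'$ shows that $G_2\to0$ if $s_1\to\infty$ and $s_2$ stays bounded, and vice versa.

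Consider the square $[1/N,N]^2$ with $N$ large. We have $a_1>\alpha$ on its left side and $a_2>\beta$ on its bottom side. If $q_n>\max(\alpha,\beta)$, then $G<\min(\alpha,\beta)$. So $a_1<\alpha$ on the right side and $a_2<\beta$ on the top side, and the Poincar\'e--Miranda theorem gives a solution.

If $q_n<\min(\alpha,\beta)$, then $\max(\alpha,\beta)<G<\alpha+\beta$. Fix $N_0$ such that $a_1+a_2<\alpha+\beta$ when $s_1,s_2\ge N_0$. For large $N$, we have $a_1>\alpha$ on $\{s_1=N,\ s_2\le N_0\}$ and $a_2>\beta$ on $\{s_2=N,\ s_1\le N_0\}$. Along the boundary of the square, starting from the bottom side, the vector $z=(a_1-\alpha,a_2-\beta)$ therefore lies successively in
$$\{z_2>0\},\quad\{z_1>0\},\quad\{z_1+z_2<0\},\quad\{z_2>0\},\quad\{z_1>0\}.$$
Its winding number is $-1$, so it vanishes inside.
\end{proof}

\section{Directional Monotonicity}\label{sec mon}

In this section $u$ is any two-sided homogeneous solution. We choose coordinates adapted to $u$ and give a criterion for symmetry.

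\begin{lem}\label{refl}
If $e$ is an eigenvector of $Q$, then $w=u\circ R_e-u$ does not change sign in $\{x\cdot e>0\}$.
\end{lem}

\begin{proof}
Both $u$ and $u\circ R_e$ are solutions with the same data, so $w\Delta w\ge0$ a.e. Since $w=0$ on $\Sigma_e$,
$$F_e^+(w^\pm)=-\int_{S_e^+\cap\{\pm w>0\}}w\Delta w\le0 .$$
Suppose that neither $w^+$ nor $w^-$ vanishes identically on $S_e^+$. Choose $c>0$ so that $w^+-cw^-$ is orthogonal to $x\cdot e$ on $S_e^+$. Its odd extension is orthogonal to all affine functions and has $F\le0$. By Lemma \ref{spec}(a) it is a nonzero quadratic form, and $F_e^+(w^\pm)=0$.

Thus $w\ne0$ and $\Delta w=0$ a.e. Then $\Delta(u\circ R_e)=0$ a.e.\ on $\Lambda_1$, which forces $u\circ R_e=0$ a.e.\ on $\Lambda_1$. So $w$ vanishes on a set of positive measure, a contradiction.
\end{proof}

\begin{lem}\label{mom}
Let $M_j=\int_{\Lambda_j\cap S}x\otimes x$. Then $\alpha M_1-\beta M_2$ is a multiple of the identity, and $M_1,M_2$ commute with $Q$.
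\end{lem}

\begin{proof}
On $S$, the function $Lu-\alpha=-\alpha\chi_{\Lambda_1}+\beta\chi_{\Lambda_2}$ is orthogonal to all harmonic quadratic forms. This is the first claim. Let $A$ be antisymmetric and $Z=Ax\cdot\nabla$. The operator $Z$ is skew on $S$ and commutes with $L$. Since $\nabla u=0$ on $\Lambda_1$ and $\nabla u=Qx$ on $\Lambda_2$,
$$0=\int_S(Lu-\alpha)Zu=\beta\int_{\Lambda_2\cap S}Ax\cdot Qx .$$
So $QM_2$ is symmetric, and the second claim follows.
\end{proof}

Let $b=\int_Su\,x$. In each eigenspace of $Q$ choose an orthonormal basis in which at most one vector is not orthogonal to $b$, and choose the signs so that all $b_i\le0$. Put
$$I=\{i:\ b_i<0\}.$$
Different indices in $I$ belong to different eigenvalues. Exchanging the obstacles does not change $b$ or $I$. By Lemma \ref{refl},
\begin{equation}\label{order}
u\le u\circ R_i\ \text{ in }\{x_i>0\},\qquad u\equiv u\circ R_i\iff i\notin I .
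\end{equation}
In these coordinates $M_1$ and $M_2$ are \emph{diagonal}. Indeed, if $q_i\ne q_k$, the entry $(i,k)$ vanishes by Lemma \ref{mom}. If $q_i=q_k$ and $i\neq k$, then $u$ is even in $x_i$ or in $x_k$.

\begin{lem}[Directional monotonicity]\label{mono}
For every $i$ we have $\partial_iu\le0$ in $\{x_i\le0\}$ and $\partial_iv\ge0$ in $\{x_i\ge0\}$.
\end{lem}

\begin{proof}
By \eqref{order}, $\partial_iu\le0$ on $\{x_i=0\}$. In $\{x_i<0\}$ the function $z=(\partial_iu)^+$ vanishes on $\Lambda_1$, and also on $\Lambda_2$, where $\partial_iu=q_ix_i$. So $z$ is Lipschitz, homogeneous of degree one, harmonic where it is positive, and zero on $\{x_i=0\}$. Hence $\int|\nabla_Sz|^2=(n-1)\int z^2$ on the hemisphere. As $n-1$ is the first Dirichlet eigenvalue there, $z=c|x_i|$. By \eqref{order}, $\Lambda_2$ meets $\{x_i<0\}$, so $c=0$. For the second inequality, exchange the obstacles.
\end{proof}

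Together with \eqref{order}, this gives the following rule.
\begin{enumerate}[(M)]
\item If $x\in\Lambda_1$ and $x_i\le0$, then replacing $x_i$ by any number in $[-|x_i|,|x_i|]$ gives a point of $\Lambda_1$. The same holds for $\Lambda_2$ if $x_i\ge0$. For $i\notin I$ no sign condition is needed.
\end{enumerate}

\begin{lem}[Symmetry criterion]\label{crit}
Suppose that, up to a null set, $\Lambda_1$ or $\Lambda_2$ lies in $\{c\cdot x\ge0\}$, where $c\ne0$ and $c_i=0$. Then $i\notin I$.
\end{lem}

\begin{proof}
We may assume that the set is $\Lambda_1$. By \eqref{order}, $A=\Lambda_1\setminus R_i\Lambda_1$ lies in $H=\{x_i>0\}$. Since $M_1$ is diagonal and $c\cdot x$ is even in $x_i$,
$$0=\int_{\Lambda_1\cap S}x_i\,(c\cdot x)=\int_{A\cap S}x_i\,(c\cdot x).$$
So $A$ is a null set. We show that $w=v-v\circ R_i$, which is nonnegative in $H$, vanishes there. This is clear where $v=0$.

Let $D$ be a component of $H\cap\{v>0\}$. Near a zero of $w$ in $D$, both $v$ and $v\circ R_i$ are positive, so $\Delta w=\alpha\chi_A=0$. By the strong maximum principle, either $w\equiv0$ or $w>0$ in $D$. Suppose that $w>0$ in $D$. Then $|D\cap\Lambda_1|=0$.

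Let $D'$ be the component of $\{v>0\}$ containing $D$. The folding map $x_i\mapsto|x_i|$ sends $\{v>0\}$ and $\Lambda_1$ into themselves. Hence it sends $D'\setminus\{x_i=0\}$ into $D$, and $|D'\cap\Lambda_1|=0$. So $v\chi_{D'}$ is a homogeneous solution of the one-obstacle problem. It vanishes on $\Lambda_2$, so by (C1)
$$D'=\{x\cdot\nu>0\},\qquad v=\tfrac\beta2(x\cdot\nu)^2\ \text{ in }D'.$$
By \eqref{order}, $\Lambda_1$ meets the open positive orthant in positive measure. Thus $D'$ does not contain this orthant, and $\nu_k<0$ for some $k$. Then $\partial_kv<0$ in $D'$, and Lemma \ref{mono} forces $D'=\{x_k<0\}$. Here $k\ne i$ because $D\subset H$. So $v$ is even in $x_i$ on $D'$, contrary to $w>0$.
\end{proof}

\section{Classification of Blowups}

We keep the notation of Section \ref{sec mon}. The main step shows that symmetry in $n-1$ directions determines the solution.

\begin{prop}\label{one}
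If $|I|\le1$, then $u$ is confocal.
\end{prop}

\begin{proof}
If $I$ were empty, (M) would put a neighborhood of $0$ in $\Lambda_1$, and $u$ would vanish. So we may assume $I=\{n\}$.

\emph{Step 1. Two problems in a half-space.} By (M), the projection onto the $x_n$-axis maps each $\Lambda_j$ into itself. With \eqref{order} this gives $e_n\in\Lambda_1$ and $-e_n\in\Lambda_2$. As $\Lambda_1\cap\Lambda_2=\{0\}$, it follows that $\Lambda_1\subset\{x_n\ge0\}$ and $\Lambda_2\subset\{x_n\le0\}$.

On $\{x_n\ge0\}$ put $u_1=u$ and $u_2=v\circ R_n$, and let $\alpha_1=\alpha$, $\alpha_2=\beta$. Then $\Delta u_j=\alpha_j\chi_{\{u_j>0\}}$ in $\{x_n>0\}$, and
$$u_1+u_2=q,\qquad\rho:=-\partial_nu_1=-\partial_nu_2\ge0\qquad\text{on }\{x_n=0\}.$$
Suppose that $\rho\equiv0$. Then the even extension of $u_j$ solves the one-obstacle problem in $\R^n$. It is even in every variable and vanishes on a set of positive measure, so it is zero by (C1). This contradicts $u_1+u_2=q$. Hence $\rho\not\equiv0$.

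\emph{Step 2. Choice of the parameters.} Let $t$ minimize the coercive $C^1$ function
$$\Psi(t)=\int_\Sigma\Big(\frac23\rho_t^3-\rho\,\rho_t^2\Big)\qquad\text{on }[0,\infty)^{n-1}.$$
Then
\begin{equation}\label{kkt}
d_i:=\partial_{t_i}\Psi=\int_\Sigma(\rho_t-\rho)x_i^2\ge0,\qquad d_i=0\ \text{ if }t_i>0 .
\end{equation}
In particular $t\ne0$. By Lemma \ref{U}(c), there are $s_1,s_2$ such that $U_j=U_{t,s_j}$ satisfies $\int_{S^+}U_j=\int_{S^+}u_j$. Put
$$w_j=u_j-U_j,\qquad\tilde\alpha_j=1/\omega(s_j),\qquad\tilde q_i=g_i(t,s_1)+g_i(t,s_2).$$

\emph{Step 3. Comparison.} Since $w_j$ has mean zero on $S^+$, the constant $\alpha_j-\tilde\alpha_j$ in $\Delta w_j$ drops out of the following integral:
$$J_j:=\int_{S^+}w_j\Delta w_j=\alpha_j\int_{S^+\cap\{u_j=0\}}U_j+\tilde\alpha_j\int_{S^+\cap\{U_j=0\}}u_j\ \ge0 .$$
Green's formula gives $F^+(w_j)+J_j=\int_\Sigma w_j(\rho-\rho_t)$. On $\Sigma$ we have $w_1+w_2=\frac12\sum_{i<n}(q_i-\tilde q_i)x_i^2$. Hence
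$$\sum_{j=1,2}\big(F^+(w_j)+J_j\big)=-\frac12\sum_{i<n}(q_i-\tilde q_i)\,d_i\le0 .$$
The last inequality follows from \eqref{kkt}, because $\tilde q_i=0$ when $t_i=0$.

Each $w_j$ is even in $x_1,\dots,x_{n-1}$, so Lemma \ref{spec}(b) applies. We conclude that $J_j=0$ and that $w_j$ is a quadratic form. Since $J_j=0$, this form vanishes on the interior of $\{U_j=0\}$, which contains $e_n$. So $u_j=U_j$. Then $\tilde\alpha_j=\alpha_j$ and $\tilde q_i=q_i>0$, and hence $t_i>0$. Thus $u$ is confocal.
\end{proof}

\begin{prop}\label{two}
The case $|I|=2$ does not occur.
\end{prop}

\begin{proof}
Suppose $I=\{1,2\}$. Let $\Pi$ be the $(x_1,x_2)$-plane and $W=\{x_1>0,\ x_2>0\}\subset\R^n$. By (M), the projection onto $\Pi$ maps each $\Lambda_j$ into itself. The sets
$$Z_k=\{x\in W:\ R_kx\in\Lambda_1\},\qquad k=1,2,$$
are closed in $W$, and lie in $\Lambda_1$ by \eqref{order}.

Suppose that $Z_1\cap Z_2$ contains a point with $(x_1,x_2)=(a_1,a_2)$. By (M), $\Lambda_1\cap\Pi$ contains the segments $[-a_1,a_1]\times\{a_2\}$ and $\{a_1\}\times[-a_2,a_2]$. Being a cone, it contains a closed half-plane. The sets $\Lambda_1$ and $\Lambda_2$ cannot both contain a closed half-plane of $\Pi$. So, after exchanging the obstacles if necessary, $Z_1\cap Z_2=\emptyset$.

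Then $\Lambda_1$ does not meet $\{x_1<0,\ x_2<0\}$, by \eqref{order}. Hence
$$0=(M_1)_{12}=\int_{W\cap S}x_1x_2\,(\chi_{\Lambda_1}-\chi_{Z_1}-\chi_{Z_2}),$$
and the integrand is nonnegative. So $\Lambda_1\cap W=Z_1\cup Z_2$ up to a null set, and we may assume $Z_1\ne\emptyset$. Note that $\Lambda_2\cap W=\emptyset$. Otherwise (M) would give $\Pi\subset\Lambda_2$, whereas $\Lambda_1\cap\Pi\ne\{0\}$.

The function $w=u\circ R_1-u$ is nonnegative in $W$ and vanishes on $Z_1$. We claim that it is harmonic near each of its zeros $x^0\in W$. This is clear if $0<u(x^0)<q(x^0)$. If $u(x^0)=0$, then $x^0\in Z_1$, and a neighborhood of $x^0$ misses $Z_2$. There $\Delta w=\alpha(\chi_{\Lambda_1}-\chi_{Z_1})=0$ a.e.

By the strong maximum principle, $w\equiv0$ in $W$. So $Z_1=\Lambda_1\cap W$ and $Z_2=\emptyset$. It follows that $\Lambda_1\subset\{x_2\ge0\}$ up to a null set. Lemma \ref{crit} gives $1\notin I$, a contradiction.
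\end{proof}

\begin{proof}[Proof of Theorem \ref{thm cla}]
By Proposition \ref{one} it is enough to show that $|I|\le1$.

\emph{Case (i).} Here $|I|\le2$, and Proposition \ref{two} applies.

\emph{Case (ii).} Assume $\alpha\le\beta$, and let $Y$ be the span of the eigenvectors with eigenvalue at least $\alpha$. We first show that $v$ is convex in the directions of $Y$. For a unit vector $y\in Y$, the function $\partial_{yy}v$ is harmonic in $\Omega$ and homogeneous of degree zero. By (C2), $\liminf\partial_{yy}v\ge0$ at $\partial\Lambda_2\cap S$. At $\partial\Lambda_1\cap S$, (C2) and $\Delta u=\alpha$ give $\limsup\partial_{yy}u\le\alpha$, so
$$\liminf\partial_{yy}v\ge y\cdot Qy-\alpha\ge0 .$$
The maximum principle on $S$ gives $\partial_{yy}v\ge0$ in $\Omega$. The same holds a.e.\ on $\Lambda_1\cup\Lambda_2$.

Thus $K=\Lambda_2\cap Y$ is a closed convex cone. For $y\in K$, the convex function $r\mapsto v(x+ry)$ is bounded on $[0,\infty)$, because $v\in C^{1,1}$. So $\partial_yv\le0$. Since $\nabla v=Qx$ on $\Lambda_1$,
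\begin{equation}\label{polar}
\Lambda_1\subset\{x:\ Qy\cdot x\le0\}\qquad\text{for every }y\in K .
\end{equation}

Suppose $|I|\ge2$. At most one index $m\in I$ has $e_m\perp Y$, so there is $i\in I$ with $e_i\in Y$. By \eqref{polar} and Lemma \ref{crit}, $\pm e_i\notin K$.

If such an $m$ exists, then \eqref{polar} and Lemma \ref{crit} give $K=\{0\}$. By (M), the projection onto $Y$ maps $\Lambda_2\cap\{x_m\ge0\}$ into $K$. So this set is null, and Lemma \ref{crit} gives $i\notin I$, a contradiction.

If no such $m$ exists, then by (M) the projection of $\Lambda_2$ onto $Y$ is $K$. So $K$ has interior points in $Y$, and the line $\R e_i$ contains none of them. By separation there is $c\in Y\setminus\{0\}$ with $c_i=0$ and $c\cdot x\ge0$ on $K$, hence on $\Lambda_2$. Again $i\notin I$, a contradiction.

\emph{Case (iii).} Suppose that a coincidence set lies in $\{c\cdot x\ge0\}$, where $c$ is an eigenvector of $Q$. By Lemma \ref{crit}, all indices of $I$ belong to the eigenspace of $c$, so $|I|\le1$.

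Now let $K=\Lambda_1$ be convex and contain no line. We use a Perron--Frobenius argument, as in \cite{SV}. Let $K^*=\{e:\ e\cdot x\ge0\text{ on }K\}$. We claim that
\begin{equation}\label{cross}
z\cdot M_1e>0\qquad\text{if }z\in K\setminus\{0\},\ e\in K^*\setminus\{0\},\ z\cdot e=0 .
\end{equation}
Indeed, $R_z$ preserves $x\cdot e$. It maps $K\cap\{x\cdot z\le0\}$ into $K$, since it adds a nonnegative multiple of $z$. Hence
$$z\cdot M_1e=\int_{(K\setminus R_zK)\cap S}(x\cdot z)(x\cdot e),$$
with a.e.\ positive integrand. The domain has positive measure, for otherwise $K=R_zK$ would contain $-z$. This proves \eqref{cross}.

Let $e$ maximize $e\cdot M_1e$ on $K^*\cap S$, with maximum $\mu$. Then $z=\mu e-M_1e$ lies in $K^{**}=K$, with $z\cdot e=0$ and $z\cdot M_1e=-|z|^2$. By \eqref{cross}, $M_1e=\mu e$.

For $i\in I$, the line $\R e_i$ meets the interior of $K$, by Lemma \ref{crit} and separation. So $e\cdot e_i\ne0$. As $M_1$ is diagonal, it equals $\mu$ times the identity on $Y=\mathrm{span}\{e_i:i\in I\}$. If $|I|\ge2$, there is a nonzero $z\in Y\cap\partial K$. Take $e'\in K^*\setminus\{0\}$ with $e'\cdot z=0$. Then $z\cdot M_1e'=\mu\,z\cdot e'=0$, contrary to \eqref{cross}.

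\emph{Case (iv).} We use a differential of Hopf type. Let $z$ be a conformal coordinate on the annulus, with values in $(\R/\mathbb Z)\times[0,h]$, and let $x=x(z)\in S$. The matrix $X=D^2u$ is homogeneous of degree zero and harmonic, so $X_{z\bar z}=0$. Put
$$\Theta=D^3u(x_z,x_z,x_z)=X_z(x_z,x_z).$$
Since $x_{z\bar z}$ is parallel to $x$ and $D^3u(x,\cdot,\cdot)=0$, the function $\Theta$ is holomorphic. By (C2) it is smooth up to the boundary.

On each boundary curve, $X$ is a constant matrix plus $a\,\nu\otimes\nu$, where $\nu$ is the normal and $a=\alpha$ or $a=-\beta$. Let $l$ be the unit tangent and $k$ the geodesic curvature. Differentiating along the curve, and using that $D^3u$ is trace-free, we get
$$u_{lll}=u_{l\nu\nu}=0,\qquad u_{\nu\nu\nu}=-u_{ll\nu}=\pm ak .$$
As $x_z$ is a real multiple of $l\pm i\nu$, the boundary values of $\Theta$ are purely imaginary and vanish exactly where $k$ does. Hence $\Theta$ is constant. It is not zero, since two great circles intersect. So $k$ never vanishes, and each curve bounds a convex domain inside an open hemisphere.

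If this domain is not $\Lambda_1\cap S$ for the first curve, then it contains $\Lambda_2\cap S$. In that case $\Lambda_2\cap S$ is the convex side of the second curve. So (iii) applies.

\emph{Openness of $\cG$.} Let $(Q_k,\alpha_k)\to(Q,\alpha)\in\cG$, and let $u_k$ be two-sided homogeneous solutions for these data. Along a subsequence, $u_k\to u$ in $C^1_{loc}$, where $u$ is a homogeneous solution. The limit points of $\Lambda_j(u_k)\cap S$ lie in $\Lambda_j(u)$, so $u\ne0$ and $u\neq q$. It suffices to show that $u_k$ satisfies (iii) for large $k$. There are three possibilities.

Suppose that $u$ is confocal. Then $M_1(u)$ is diagonal, and $\int_{\Lambda_1\cap S}(x_n^2-x_i^2)>0$ for $i<n$. Indeed, each orbit of the rotations in the $(x_i,x_n)$-plane meets $\Lambda_1$, if at all, in an arc shorter than a half circle and centered at the direction $e_n$. So the top eigenvalue of $M_1(u)$ is simple, with eigenvector $e_n$. As $\Delta u_k\rightharpoonup\Delta u$, we have $M_1(u_k)\to M_1(u)$. The top eigenvector $e^k$ of $M_1(u_k)$ tends to $e_n$, and it is an eigenvector of $Q_k$ by Lemma \ref{mom}. For large $k$ we get $\Lambda_1(u_k)\subset\{x\cdot e^k\ge0\}$.

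Suppose that $u=\frac\alpha2((x\cdot\nu)^+)^2$, after exchanging the obstacles if necessary. The form $q-\frac\alpha2(x\cdot\nu)^2$ is nonnegative, and positive on $\nu^\perp\setminus\{0\}$. So $\Lambda_2(u)\cap S$ is a single point. In every orthonormal basis this point has a coordinate of size at least $n^{-1/2}$. Hence $\Lambda_2(u_k)$ lies on one side of a principal hyperplane of $Q_k$ for large $k$.

Finally, suppose that $u$ is a quadratic form with $\Delta u=\alpha$. Then $\Lambda_1(u)$ and $\Lambda_2(u)$ are proper subspaces. Divide $\alpha_kM_1(u_k)$ and $\beta_kM_2(u_k)$ by the sum of their traces and pass to the limit. We obtain matrices $N_1,N_2\ge0$, not both zero, with ranges in $\Lambda_1(u)$ and $\Lambda_2(u)$. By Lemma \ref{mom}, $N_1-N_2=c\,\mathrm{Id}$. Since both matrices are singular, $c=0$. Then the common range is $\{0\}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm reg}}\label{sec reg}

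Let $u_0$ be confocal, with axis $e_n$ and parameters $t,s_1^0,s_2^0$. We call $\varphi\in H^1(S)\cap C(S)$ \emph{admissible} if $0\le\varphi\le q$. We first reduce $\cF$ to an analytic function of $n+1$ variables.

\begin{lem}\label{red}
For $\xi=(e,s_1,s_2)\in S\times\R^2$ near $\xi_0=(e_n,s_1^0,s_2^0)$, there are admissible functions $\zeta_\xi$, with $\zeta_{\xi_0}=u_0$, such that:
\begin{enumerate}[(a)]
\item $\xi\mapsto\zeta_\xi\in L^2(S)$ is Lipschitz, and $\cV(\xi)=\cF(\zeta_\xi)$ is real analytic;
\item for every admissible $\varphi$ uniformly close to $u_0$ there is $\xi$, tending to $\xi_0$ as $\varphi\to u_0$, with
\begin{equation}\label{coer}
F(\varphi-\zeta_\xi)\ge0,\qquad\cF(\varphi)-\cV(\xi)\ge c\|\varphi-\zeta_\xi\|^2 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Construction.} For a positive definite symmetric operator $T$ on $e^\perp$, define $U_{T,s}$ by \eqref{defU} in an eigenbasis of $T$ completed by $e$. Its restriction to $e^\perp$ is the quadratic form with matrix
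$$\frac12\int_0^sT(1-\lambda T)^{-1}\frac{d\lambda}{\omega(\lambda)},\qquad\omega(\lambda)^2=\lambda\det(1-\lambda T).$$
We want $U_{T,s_1}+U_{T,s_2}=q$ on $e^\perp$. This holds at $\xi_0$ with $T=\mathrm{diag}(t)$, and there the derivative in $T$ is invertible. On diagonal variations this is Lemma \ref{diffeo}. An off-diagonal variation $\dot T_{ik}$ is multiplied by the positive number
$$\frac12\sum_{j=1,2}\int_0^{s_j}\frac{d\lambda}{(1-\lambda t_i)(1-\lambda t_k)\,\omega(\lambda)} .$$
So there is an analytic solution $T=T(\xi)$. Put
$$\zeta_\xi=U_{T,s_1}\ \text{ on }\overline{S_e^+},\qquad\zeta_\xi=q-U_{T,s_2}\ \text{ on }\overline{S_e^-}.$$
By \eqref{strict} and continuity, $\zeta_\xi$ is admissible.

\emph{Proof of (a).} Let $K_1\subset S_e^+$ and $K_2\subset S_e^-$ be the coincidence sets of $\zeta_\xi$. Parametrize $S_e^+\setminus K_1$ by the directions of
$$y+\sigma\,\big(y\cdot T(1-\sigma^2T)^{-1}y\big)^{1/2}e,\qquad y\in\Sigma_e,\quad0\le\sigma\le\sqrt{s_1}.$$
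Here $\sigma^2$ is the root $\ell$ from the proof of Lemma \ref{U}. Substitute $\lambda=\mu^2$ in the integrals for $U$ and $\nabla U$. The only singular terms are $(x\cdot e)^2/\sigma$ and $(x\cdot e)/\sigma$, and these are analytic in our parametrization. So $U$ and $\nabla U$ are analytic in $(y,\sigma,\xi)$ up to the boundary. The same holds on $S_e^-\setminus K_2$, and (a) follows.

\emph{Proof of (b).} Suppose that $w=\varphi-\zeta_\xi$ satisfies
\begin{equation}\label{match}
\int_{S_e^+}w=\int_{S_e^-}w=0,\qquad\int_{\Sigma_e}w\,x=0 .
\end{equation}
By Lemma \ref{U}, the normal derivative of $\zeta_\xi$ jumps across $\Sigma_e$ by the linear function $-Qe\cdot x$. Hence, with $a_j=1/\omega(s_j)$ and constants $c_\pm$,
$$L\zeta_\xi-\alpha=c_+\chi_{S_e^+}+c_-\chi_{S_e^-}-(Qe\cdot x)\,\mathcal H^{n-2}|_{\Sigma_e}-a_1\chi_{K_1}+a_2\chi_{K_2}.$$
The first three terms annihilate $w$. Also $w\ge0$ on $K_1$ and $w\le0$ on $K_2$. Therefore
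$$\cF(\varphi)-\cV(\xi)=\frac12F(w)+a_1\int_{K_1}|w|+a_2\int_{K_2}|w| .$$
By Lemma \ref{spec}(b), $F_e^\pm(w)\ge c\int_{S_e^\pm}(w-P_\pm)^2$ for quadratic forms $P_\pm$. Since $K_1$ contains a fixed cap,
$$\|P_+\|\le C\int_{K_1}|P_+|\le C\int_{K_1}|w|+CF_e^+(w)^{1/2},$$
and similarly for $P_-$. As $|w|\le\max_Sq$, we obtain \eqref{coer}.

It remains to arrange \eqref{match}. Since $\zeta_\xi$ is even on $\Sigma_e$, the last condition says that $e$ is a critical point of $e\mapsto\int_{S_e^+}\varphi$. For $\varphi=u_0$, this function has a critical point at $e_n$, with positive definite Hessian $\int_\Sigma\rho_t\,x'\otimes x'$. So for $\varphi$ near $u_0$ it has a local minimum $e$ near $e_n$.

Next, the continuous map
$$\xi\mapsto\Big(e,\ \int_{S_e^+}\zeta_\xi,\ \int_{S_e^-}\zeta_\xi\Big)$$
is injective. Indeed, if $\xi$ and $\xi'$ have the same image, then \eqref{coer} applies in both directions and gives $\zeta_\xi=\zeta_{\xi'}$. This function determines $T$ and $s_1,s_2$, by Lemma \ref{U}(b) and (c). By invariance of domain, the map is a homeomorphism onto a neighborhood of the image of $\xi_0$. So the first two conditions in \eqref{match} can be met with $\xi$ near $\xi_0$.
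\end{proof}

\begin{proof}[Proof of Theorem \ref{thm reg}]
Let $\phi$ and $E$ be as in Lemma \ref{weiss}. For large integers $k$, put
$$E_k=E(k)-\cF(u_0)>0,\qquad\delta_k^2=\int_k^{k+1}\|\phi_\tau\|^2d\tau+e^{-\gamma k}.$$
Then $E_k\to0$, $E_k-E_{k+1}\ge c\delta_k^2$, and $\|\phi(\tau)-\phi(\tau')\|\le\delta_k$ for $\tau,\tau'\in[k,k+1]$.

\emph{Step 1. An averaged variational inequality.} Let $\eta\ge0$ be the translate to $(k,k+1)$ of a fixed function in $C_c^\infty(0,1)$ with integral one. Write $\delta=\delta_k$ and
$$\bar\phi=\int\eta\,\phi\,d\tau,\qquad A=\int\eta\,\cF(\phi)\,d\tau .$$
For admissible $\zeta$ we have $(\phi-\zeta)(-\alpha\chi_{\{\phi=0\}}+\beta\chi_{\{\phi=q\}})\ge0$. Multiply \eqref{cyl} by $\eta(\phi-\zeta)$ and integrate by parts. This gives
$$\int\eta\Big(\cF(\phi)-\cF(\zeta)+\frac12F(\phi-\zeta)\Big)d\tau\le C\delta\,(\delta+\|\bar\phi-\zeta\|).$$
Since $F$ is quadratic and $F(w)\ge-2n\|w\|^2$,
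$$\int\eta F(\phi-\zeta)\,d\tau=F(\bar\phi-\zeta)+\int\eta F(\phi-\bar\phi)\,d\tau\ge F(\bar\phi-\zeta)-2n\delta^2 .$$
In the same way $A\ge\cF(\bar\phi)-n\delta^2$. Thus
\begin{equation}\label{vi}
A-\cF(\zeta)+\tfrac12F(\bar\phi-\zeta)\le C\delta\,(\delta+\|\bar\phi-\zeta\|).
\end{equation}

\emph{Step 2. A \L ojasiewicz inequality.} Suppose that $k$ is large and $\|\phi(k)-u_0\|\le\epsilon$, with $\epsilon$ small and fixed. As $\phi$ is bounded in $C^1$, the function $\bar\phi$ is uniformly close to $u_0$. Take $\xi$ from Lemma \ref{red}(b) for $\varphi=\bar\phi$. By \eqref{coer} and \eqref{vi},
$$c\|\bar\phi-\zeta_\xi\|^2-n\delta^2\le A-\cV(\xi)\le C\delta\,(\delta+\|\bar\phi-\zeta_\xi\|).$$
Hence $\|\bar\phi-\zeta_\xi\|\le C\delta$ and $|A-\cV(\xi)|\le C\delta^2$. Now apply \eqref{vi} with $\zeta=\zeta_{\xi'}$, where $|\xi'-\xi|\le\delta$. By Lemma \ref{red}(a), we get $\cV(\xi')\ge\cV(\xi)-C\delta^2$ for all such $\xi'$. Therefore $|\nabla\cV(\xi)|\le C\delta$.

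The gradient inequality for analytic functions \cite{Loj} gives $\vartheta\in(0,\frac12)$ such that $|\cV-\cV(\xi_0)|^{1-\vartheta}\le C|\nabla\cV|$ near $\xi_0$. As $E$ is decreasing,
$$E_{k+1}\le A-\cF(u_0)+C\delta_k^2\le C\delta_k^{1/(1-\vartheta)} .$$
Together with $c\delta_k^2\le E_k-E_{k+1}$, this yields
\begin{equation}\label{dec}
E_k^{2-2\vartheta}\le C(E_k-E_{k+1}).
\end{equation}
By concavity,
\begin{equation}\label{sum}
E_k^\vartheta-E_{k+1}^\vartheta\ge\vartheta E_k^{\vartheta-1}(E_k-E_{k+1})\ge c(E_k-E_{k+1})^{1/2}\ge c\delta_k .
\end{equation}

\emph{Step 3. Uniqueness of the blowup.} Since $u_0$ is a blowup and $\delta_k\to0$, there are arbitrarily large $k_0$ with $\|\phi(k_0)-u_0\|\le\epsilon/2$. As long as $\phi(k)$ stays within $\epsilon$ of $u_0$, \eqref{sum} gives
$$\|\phi(k+1)-\phi(k_0)\|\le\sum_{j=k_0}^k\delta_j\le CE_{k_0}^\vartheta,$$
which is less than $\epsilon/2$ for large $k_0$. By induction, \eqref{dec} and \eqref{sum} hold for all $k\ge k_0$. So $\phi(\tau)$ converges, necessarily to $u_0$, and $\|\phi(\tau)-u_0\|\le CE_k^\vartheta$ for $\tau\ge k$. Iterating \eqref{dec} gives $E_k\le Ck^{-1/(1-2\vartheta)}$. Since $u_r=\phi(-\log r)+O(r^\gamma)$ on $S$, the rate holds with $\kappa=\vartheta/(1-2\vartheta)$.

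\emph{Step 4. The free boundaries.} We now know that $u_r\to u_0$ and $\psi_r\to q$ in $C^1$ on the annulus $B_2\setminus B_{1/2}$. There the two coincidence sets of $u_0$ are disjoint and smooth, and all free boundary points of $u_0$ are regular. For small $r$, the function $u_r$ solves a one-obstacle problem with right-hand side $f(rx)$ near $\Lambda_1(u_0)$. The function $\psi_r-u_r$ solves one with right-hand side $(\Delta\psi-f)(rx)$ near $\Lambda_2(u_0)$. Elsewhere in the annulus $0<u_r<\psi_r$. By (C3), the two free boundaries of $u_r$ converge in $C^1$ to the two cones as $r\to0$. Scaling back gives the functions $\eta_1$ and $\eta_2$.
\end{proof}

\end{document}
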